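# All-order asymptotics for subcube partitions and for dimers in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain complete asymptotic expansions for the logarithms of the numbers of perfect matchings, matchings and subcube partitions of the hypercube. This answers the main counting problem of Alon, Balogh and Potapov to every order in the dimension. We also prove the conjectures of Federbush and of Federbush and Friedland that the dimer and monomer–dimer entropies of $\mathbb Z^d$ have asymptotic expansions in $1/d$.

## 1. Introduction

Let $Q_d=\{0,1\}^d$ and $n=2^{d-1}$. Let $m(d)$ and $m'(d)$ count the perfect matchings and the matchings of $Q_d$. Let $f(d)$ count its partitions into subcubes (faces), and $f_{\le2}(d)$ its partitions into faces of dimension at most two. Alon, Balogh and Potapov [1, Problems 1.1 and 1.2] ask for the asymptotics of these four functions and of their ratios.

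The question about $m(d)$ has a classical counterpart. Write $m_\ell(G)$ for the number of $\ell$-edge matchings of $G$, and put
$$\lambda_d(p)=\lim L^{-d}\ln m_\ell\big((\mathbb Z/L\mathbb Z)^d\big)\qquad(L\to\infty\text{ even},\ 2\ell/L^d\to p).$$
This limit, introduced by Hammersley, exists and is the same for boxes with free boundary; see [9, §2]. The number $\lambda_d=\lambda_d(1)$ is the *dimer constant* of $\mathbb Z^d$.

### Previous results

**Perfect matchings.** The inequalities of Schrijver [18] and Bregman [3] give
$$\frac1{2d}\le\frac{\ln m(d)}n-\ln d+1\le(1+o(1))\frac{\ln d}{2d},\qquad 
\frac1{8d}\le\lambda_d-\frac{\ln(2d)-1}2\le(1+o(1))\frac{\ln d}{8d};$$
see [1] and Minc [15]. Csikvári [6] showed that short cycles strictly improve Schrijver's bound. To our knowledge, even the order of magnitude of these correction terms was unknown. The known bounds for $\lambda_d(p)$ and $n^{-1}\ln m'(d)$ likewise have error $O(\ln d/d)$.

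**Conjectured expansions.** In 2007 Federbush [7] conjectured that $\lambda_d$ has a full asymptotic expansion in $1/d$. Federbush and Friedland [9] extended this to $\lambda_d(p)$. Butera, Federbush and Pernici [4] computed ten terms of the formal series. The predicted dependence on $d$ was left open even for the low-density series [8].

**Subcube partitions.** It is shown in [1] that $f(d)=m(d)e^{\Theta(n)}$. According to its abstract, the recent preprint [19] estimates $f(d)$ and $f_{\le2}(d)$ up to a factor $e^{o(n)}$. It deduces that $f(d)/f_{\le2}(d)=e^{o(n)}$, and shows that squares typically cover a proportion $2-\sqrt3$ of the vertices. Lee [14] finds a second-order term for matchings in uniform hypergraphs whose degree is polynomial in the number of vertices, a class that excludes the present problem.

### New results

Put $s_D(p)=\frac p2\ln\frac Dp-(1-p)\ln(1-p)-\frac p2$.

**Theorem A.** *There are polynomials $b_j,c_j\in\mathbb Q[p]$, containing only powers $p^m$ with $j<m\le2j$, such that for every fixed $K$, as $d\to\infty$,*
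$$\lambda_d(p)=s_{2d}(p)+\sum_{j=1}^K\frac{c_j(p)}{d^j}+O(d^{-K-1})\qquad\text{uniformly for }0\le p\le1,$$
$$2^{-d}\ln m_\ell(Q_d)=s_d(\ell/n)+\sum_{j=1}^K\frac{b_j(\ell/n)}{d^j}+O(d^{-K-1})\qquad\text{uniformly for }0\le\ell\le n.$$
*The polynomials are obtained by rearranging the low-density series in powers of $1/d$. In particular,*
$$\lambda_d=\frac{\ln(2d)-1}2+\frac1{8d}+\frac5{96d^2}+\frac5{64d^3}+O(d^{-4}),$$
$$\frac{\ln m(d)}n=\ln d-1+\frac1{2d}+\frac5{12d^2}+\frac3{2d^3}+O(d^{-4}).$$

**Theorem B.** *For each $N\in\{m',f_{\le2},f\}$ there are constants $a_j(N)$ such that for every fixed $K$,*
$$\frac{\ln N(d)}n=\ln d+\sum_{j=0}^Ka_j(N)\,d^{-j/2}+O(d^{-(K+1)/2}).$$
*In particular,*
$$\frac{\ln f(d)}n=\ln d+\frac{\sqrt3}2-2-\ln(\sqrt3-1)+\frac{2\sqrt{\sqrt3-1}}{\sqrt d}+O(d^{-1}),$$
$$\ln\frac{f(d)}{f_{\le2}(d)}=\left(\frac{7-4\sqrt3}{6}+O(d^{-1/2})\right)\frac nd .$$

These are asymptotic expansions of logarithms. We do not claim that the series converge.

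### Methods and credit

For Theorem A we use the Heilmann–Lieb recursion [12] on Godsil's tree of self-avoiding walks [11]. We replace that tree by a tree of finite-memory walks, a device Kesten [13] used for the connective constant. A convexity argument shows that the replacement remains accurate at monomer densities as small as any fixed power of $1/d$.

With squares present, the tree recursion is unstable, so Theorem B needs another argument. Reflection positivity [10], applied to monomer–dimer systems by Salmhofer and Seiler [17], controls linear statistics of the singletons. An argument in the style of Chatterjee [5] extends this control to nonlinear statistics. We then solve the exact correlation equations to all orders, much as loop equations are solved in random matrix theory [2].

## 2. Matchings

Let $\Gamma=(V,E)$ be either $Q_d$, of degree $D=d$, or $(\mathbb Z/L\mathbb Z)^d$, of degree $D=2d$. Both $d$ and the even integer $L$ are large in terms of the fixed integers $K,k,m$ below. Unless stated otherwise, constants depend only on these fixed integers.

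### 2.1 The recursion

Let $\theta\in[0,1]$ and $\kappa=1-\theta$. For an induced subgraph $H$ of $\Gamma$, put
$$Z(H)=\sum_{M}\kappa^{|V(H)|-2|M|}(\theta/D)^{|M|},$$
where the sum is over matchings of $H$. For $\theta<1$ let $x_v(H)=Z(H-v)/Z(H)$. Considering how $v$ is covered gives
$$\frac1{x_v(H)}=\kappa+\frac\theta D\sum_{u\in N_H(v)}x_u(H-v).\tag{1}$$
Hence $x_v(H)\le1/\kappa$. Since $\kappa+\theta/\kappa\le1/\kappa$, also $x_v(H)\ge\kappa$.

By symmetry, $x=x_v(\Gamma)$ does not depend on $v$. The function $F(\theta)=|V|^{-1}\ln Z(\Gamma)$ is continuous on $[0,1]$, and $F(0)=0$. A vertex is unmatched with probability $\kappa x$, so
$$F'(\theta)=-x+\frac{1-\kappa x}{2\theta}=\frac{1-(1+\theta)x}{2\theta}.\tag{2}$$

**Lemma 1** (cf. [6, 12]). $x\le1$.

*Proof.* Deleting a vertex $w\ne v$ weakly increases $x_v(H)$ if $v,w$ lie in opposite classes of the bipartition, and weakly decreases it otherwise. Both statements follow together from (1) by induction on $|V(H)|$. Thus $x_u(\Gamma-v)\ge x$ for $u\sim v$. By (1), $\kappa x+\theta x^2\le1$, so $x\le1$. ∎

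### 2.2 Finite memory

Fix $k\ge2$. Call a walk $\gamma=(\gamma_0,\dots,\gamma_t)$ *admissible* if $\gamma_i\ne\gamma_j$ whenever $0<j-i\le k+1$. Its *type* is the path formed by its last $\min(t,k)$ steps, up to translations and permutations and reflections of coordinates. For each of our two families of graphs, the set of types is finite and independent of $d$ and $L$.

Suppose $\gamma$ has type $\omega$, and $\omega$ uses $r(\omega)$ coordinate directions. The $D(1-r(\omega)/d)$ one-step extensions in other directions are admissible and have a common type $\omega^+$. There are at most $2k$ further admissible extensions. Their types form a multiset $B(\omega)$ that depends only on $\omega$.

With $\varepsilon=1/d$, the analogue of (1) for admissible walks is the finite system
$$\frac1{y_\omega}=1-\theta+\theta\Big[(1-r(\omega)\varepsilon)\,y_{\omega^+}+\frac dD\,\varepsilon\sum_{\omega'\in B(\omega)}y_{\omega'}\Big].\tag{3}$$
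Here $d/D\in\{1,\frac12\}$ is a constant, so we may treat $\varepsilon$ as a complex variable.

**Lemma 2.** *System (3) has a solution $y_\omega(\theta,\varepsilon)$ that is holomorphic near $[0,1]\times\{0\}$ and real for real arguments, with $y_\omega(\theta,0)=y_\omega(0,\varepsilon)=1$.*

*Proof.* At $\varepsilon=0$ the constant vector $1$ is a solution. The Jacobian there is, up to sign, $I+\theta J$, where $(Jy)_\omega=y_{\omega^+}$.

After $k$ applications of $\omega\mapsto\omega^+$, every type becomes the path with $k$ distinct directions. So $J^{k+1}=J^k$, the eigenvalues of $J$ lie in $\{0,1\}$, and $I+\theta J$ is invertible for all $\theta\in[0,1]$, including $\theta=1$. Apply the analytic implicit function theorem and compactness. ∎

For large $d$ we therefore have $\frac12\le y_\omega\le2$. Write $y_\gamma$ for the value at the type of $\gamma$, and $y$ for the value at the walk of length zero.

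**Lemma 3.** *For $0\le\theta<1$, we have $|x-y|\le C\theta^k\kappa^{-3}d^{-(k-1)/2}$.*

*Proof.* By (3), the following rule defines a killed random admissible walk. From $\gamma$, move to the admissible extension $\gamma u$ with probability
$$P(\gamma,\gamma u)=\frac\theta D\,y_\gamma y_{\gamma u}\le\frac{4\theta}D,$$
and die with probability $\kappa y_\gamma\ge\kappa/2$.

For a self-avoiding walk $\gamma$ of length $t$, put
$$X_\gamma=x_{\gamma_t}(\Gamma-\{\gamma_0,\dots,\gamma_{t-1}\})/y_\gamma\in[\kappa/2,\,2/\kappa].$$
Call $\gamma$ *unsafe* if $\gamma_t\sim\gamma_s$ for some $s<t-k$. Otherwise its admissible extensions are exactly its self-avoiding extensions, and (1) becomes
$$\frac1{X_\gamma}=\kappa y_\gamma\cdot1+\sum_uP(\gamma,\gamma u)X_{\gamma u}.$$

The function $\psi(X)=\max(X,1/X)-1$ is convex, vanishes at $1$, and is invariant under $X\mapsto1/X$. By Jensen's inequality, every safe $\gamma$ satisfies
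$$\psi(X_\gamma)\le\sum_uP(\gamma,\gamma u)\,\psi(X_{\gamma u}).$$
Iterate this from the walk of length zero, stopping at unsafe walks. The iteration ends because $\Gamma$ is finite, and it gives
$$\psi(x/y)\le\frac2\kappa\,\mathbb P(\text{the walk becomes unsafe before dying}).$$

There are at most $C_jd^{j/2}$ walks of length $j$ between two given vertices. Indeed, apart from at most $j$ directions in which the endpoints differ, every direction used is used at least twice.

Fix $s<t-k$ and condition on the first $t-k$ steps. The probability that the walk makes $t$ steps and has $\gamma_t\sim\gamma_s$ is then at most
$$(1-\kappa/2)^{t-k}\,(4\theta/D)^k\,C_{k+1}d^{(k+1)/2}.$$
Sum over $s$ and $t$, using $\sum_jj(1-\kappa/2)^j\le4\kappa^{-2}$. Finally, $|x-y|\le2\psi(x/y)$. ∎

Define $\widehat F(\theta,\varepsilon)$ by $\widehat F(0,\varepsilon)=0$ and by (2) with $y$ in place of $x$. It is holomorphic near $[0,1]\times\{0\}$, and $\widehat F(\theta,0)=-\theta/2$.

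We integrate the bound $|F'-\widehat F'|\le|x-y|/\theta$. Use Lemma 3 where $\kappa\ge d^{-(k-1)/6}$, and Lemma 1 on the remaining interval. This yields
$$\sup_{0\le\theta\le1}|F(\theta)-\widehat F(\theta,1/d)|=O(d^{-(k-1)/6}).\tag{4}$$

### 2.3 Prescribed density

For a function $F$ on $[0,1]$, put
$$F^*(p)=\inf_{0<\theta<1}\Big[F(\theta)-(1-p)\ln(1-\theta)-\frac p2\ln\frac\theta D\Big].$$
The sequence $m_\ell(\Gamma)$ is log-concave, since the matching polynomial has only real zeros [12]. So for every $\ell$, some $\theta\in(0,1)$ makes the $\ell$-edge term of $Z(\Gamma)$ a largest term. Consequently
$$0\le F^*(2\ell/|V|)-\frac{\ln m_\ell(\Gamma)}{|V|}\le\frac{\ln|V|}{|V|}.\tag{5}$$

Put $\hat p(\theta)=1-(1-\theta)y$. For $\widehat F$, the $\theta$-derivative of the bracket above is
$$(\hat p(\theta)-p)\Big(\frac1{1-\theta}+\frac1{2\theta}\Big).$$
The map $\hat p$ fixes $0$ and $1$ and is the identity when $\varepsilon=0$. For small real $\varepsilon$ it is thus increasing, and its inverse $\theta(p,\varepsilon)$ is holomorphic near $[0,1]\times\{0\}$. Evaluating at this inverse gives $\widehat F^*(p)=s_D(p)+E_k(p,\varepsilon)$, where
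$$E_k=\frac p2+\widehat F(\theta,\varepsilon)+(1-p)\ln\frac{1-p}{1-\theta}+\frac p2\ln\frac p\theta .$$
Both ratios have removable singularities and equal $1$ at $\varepsilon=0$. Hence $E_k$ is holomorphic near $[0,1]\times\{0\}$, and $E_k(p,0)=0$. By (4),
$$F^*(p)=s_D(p)+E_k(p,1/d)+O(d^{-(k-1)/6})\qquad\text{uniformly in }p\in[0,1].\tag{6}$$

Take $k\ge6K+7$ and expand $E_k$ in $\varepsilon$. Then (5) and (6) give the expansions in Theorem A, after letting $L\to\infty$ for the torus. Their coefficients are holomorphic near $[0,1]$. By uniqueness of asymptotic expansions, each coefficient is independent of $k$ once $k$ is large. It remains to identify them.

### 2.4 The coefficients

The following calculation is related to Nagle's series [16]. Let $H$ be a finite graph. For small positive $\tau=(\tau_e)$, let $\mathrm{Ent}_H(\tau)$ be the maximum entropy of a random matching with edge marginals $\tau_e$.

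By the inverse function theorem, these marginals are realized by the measure proportional to $\prod_{e\in M}w_e$, where each $w_e/\tau_e$ is analytic and equals $1$ at $\tau=0$. This measure is the maximizer. With $q_v=1-\sum_{e\ni v}\tau_e$, it follows that
$$C_H(\tau):=\mathrm{Ent}_H(\tau)-\sum_e\big[-\tau_e\ln\tau_e+(1-\tau_e)\ln(1-\tau_e)\big]+\sum_vq_v\ln q_v$$
is a convergent power series with rational coefficients. It is additive over components, and setting $\tau_e=0$ deletes $e$.

**Lemma 4.** *Every monomial of $C_H$ is supported on a connected bridgeless subgraph.*

*Proof.* It suffices to show that $C_H=C_{H-e}$ when $e=uv$ is a bridge. Let $M_1,M_2$ be the restrictions of the maximizing random matching to the two sides, and let $I$ be the indicator of $e$.

Given $I$, the two restrictions are independent. Writing $\mathsf H$ for entropy, we get
$$\mathrm{Ent}_H=\mathsf H(M_1)+\mathsf H(M_2)+\mathsf H(I\mid M_1)+\mathsf H(I\mid M_2)-\mathsf H(I).$$
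Each $M_i$ again has a law of product form, so $\mathsf H(M_1)+\mathsf H(M_2)=\mathrm{Ent}_{H-e}$. The law of $I$ given $M_1$ depends only on whether $M_1$ covers $u$. Hence
$$\mathsf H(I\mid M_1)=(q_u+\tau_e)\ln(q_u+\tau_e)-q_u\ln q_u-\tau_e\ln\tau_e,$$
and similarly for $M_2$. Substitution gives $C_H=C_{H-e}$. ∎

By edge-transitivity, $|V|F^*(p)=\mathrm{Ent}_\Gamma(p/D,\dots,p/D)$ for small $p$. This gives the low-density series
$$F^*(p)-s_D(p)=\sum_{j\ge1}\frac{p^{j+1}}{2j(j+1)D^j}+\frac{C_\Gamma(p/D,\dots,p/D)}{|V|}=:\sum_{m\ge2}\alpha_m(d)p^m.\tag{7}$$

In the support of a monomial of degree $m$, every edge lies on a cycle, so every direction used is used at least twice. Supports using exactly $i$ directions contribute a constant multiple of $\binom diD^{-m}$ to $\alpha_m$, where $1\le i\le m/2$. Thus $\alpha_m(d)$ is a rational polynomial in $1/d$, independent of large $L$, whose exponents lie in $[m/2,m-1]$.

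For fixed $d$ and $L$, Lemma 3 gives $F-\widehat F=O(\theta^k)$ as $\theta\to0$. As $p\to0$, both minimizers are $O(p)$, so $F^*-\widehat F^*=O(p^k)$. For $m<k$, the coefficient of $p^m$ in $E_k(p,1/d)$ is therefore $\alpha_m(d)$, for all large $d$.

Since $k$ is arbitrary, the coefficient of $p^m$ in $b_j$ or $c_j$ equals the coefficient of $d^{-j}$ in the corresponding $\alpha_m(d)$. It vanishes unless $j<m\le2j$. By analytic continuation, $b_j$ and $c_j$ are these polynomials on all of $[0,1]$.

Through order $d^{-3}$, only $4$-cycles (in degrees $4,5$) and $6$-cycles (in degree $6$) contribute to $C_\Gamma$, because $\Gamma$ is bipartite and contains no $K_{2,3}$. An even cycle of length $r$ with edge weight $w=s(1-s)/(1-2s)^2$ has partition function
$$\Big(\frac{1-s}{1-2s}\Big)^r\Big(1+\Big(\frac s{1-s}\Big)^r\Big).$$
Its entropy at edge density $\tau$ is the minimum over $s$ of the logarithm of this expression minus $r\tau\ln w$. Without the second factor, the minimum is at $s=\tau$ and gives $C=0$. That factor moves the minimizer by $O(\tau^r)$. Hence for the cycle $C=(\tau/(1-\tau))^r+O(\tau^{2r-1})$.

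The contribution of $C_\Gamma/|V|$ through order $d^{-3}$ is thus $N_4(\tau^4+4\tau^5)+N_6\tau^6$, where $\tau=p/D$ and $N_r$ is the number of $r$-cycles divided by $|V|$. As $Q_3$ has sixteen $6$-cycles,
$$Q_d:\ N_4=\tfrac14\tbinom d2,\ N_6=2\tbinom d3;\qquad\text{torus}:\ N_4=\tbinom d2,\ N_6=16\tbinom d3+O(d^2).$$
Substituting in (7),
$$b_1=\frac{p^2}4,\qquad b_2=\frac{2p^3+3p^4}{24},\qquad b_3=\frac{-p^4+6p^5+4p^6}{12},$$
$$c_1=\frac{p^2}8,\qquad c_2=\frac{2p^3+3p^4}{96},\qquad c_3=\frac{-5p^4+12p^5+8p^6}{192}.$$
The last three are the polynomials predicted in [9]. Theorem A is proved. ∎

## 3. Subcube partitions

Now let $V=\mathbb F_2^d$ and $z=d^{-1/2}$. Give each face $T$ the weight $t_T=t_{\dim T}$, where $t_0=t_1=1$ and $t_r\in[0,1]$ for $r\ge2$. Abbreviate $t=t_2$. All estimates are uniform in these weights.

In this section, $Z(U)$ is the total weight of the partitions of $U\subseteq V$ into faces, and $Z=Z(V)$. Let $\sigma$ be a random partition of $V$ chosen proportionally to its weight, and let $X$ be its set of singletons. Put
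$$\varphi_v=\frac{\mathbf 1_{v\in X}}z,\qquad\varphi^S=\prod_{v\in S}\varphi_v,\qquad R(S)=\mathbb E\,\varphi^S=z^{-|S|}\frac{Z(V\setminus S)}Z .$$
Let $A$ be the operator that averages over neighbours, and let $\Delta=I-A$. Inner products use counting measure. Let $g=g(z,t)$ be the positive root of
$$zg+g^2+\tfrac t2g^4=1.\tag{8}$$
Our aim is to expand every $R(S)$ around $g^{|S|}$.

### 3.1 Reflection positivity

**Lemma 5.** *For all $S\subseteq V$ and $h:V\to\mathbb R$,*
$$R(S)\le e^{|S|/2},\qquad\mathbb E\prod_v\big(1+(\Delta h)_v\varphi_v\big)\le e^{\langle h,\Delta h\rangle/2}.$$

*Proof.* Use commuting variables $x_v$ with $x_v^2=0$, and let $[\,\cdot\,]$ extract the coefficient of $\prod_vx_v$. For labels $\omega_v=(\alpha_v,h_v)\in\mathbb R^2$, put $y_v=x_v-zh_v$ and
$$\Psi(\omega)=\Big[\prod_v(\alpha_v+x_v)\prod_{\dim T\ge2}(1+t_Tx^T)\prod_{uv\in E}e^{-(y_u-y_v)^2/2}\Big].$$

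Cut $V$ into two halves along a coordinate. A face crossing the cut consists of mirror images $T_0,T_1$, and its factor is $1+t_Tx^{T_0}x^{T_1}$. A crossing edge $uv$ has the factor
$$\sum_{j\ge0}\frac1{j!}\,\big(y_u^je^{-y_u^2/2}\big)\big(y_v^je^{-y_v^2/2}\big).$$
Identify the halves by reflection, and let $\omega^0,\omega^1$ be their labellings. Expanding gives an absolutely convergent sum $\Psi(\omega^0,\omega^1)=\sum_i\mu_i\Psi_i(\omega^0)\Psi_i(\omega^1)$ with $\mu_i\ge0$. By Cauchy–Schwarz,
$$\Psi(\omega^0,\omega^1)^2\le\Psi(\omega^0,\omega^0)\,\Psi(\omega^1,\omega^1).$$
Applying this in each coordinate in turn gives
$$|\Psi(\omega)|\le\prod_v\Psi(\text{all labels equal to }\omega_v)^{1/|V|}.\tag{9}$$

The constant label $(1,c)$ gives $\Psi=Z$, and the constant label $(0,0)$ gives $\Psi=1$.

Taking $h=0$ and $\alpha=\mathbf 1_{V\setminus S}$ in (9) yields $Z(V\setminus S)\le Z^{1-|S|/(2n)}$. Since $Z\ge m(d)\ge(d/e)^n$, the first claim follows.

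For $\alpha\equiv1$, expanding the squares and using $dz^2=1$ gives
$$\Psi=Ze^{-\langle h,\Delta h\rangle/2}\,\mathbb E\prod_v(1+(\Delta h)_v\varphi_v).$$
So (9) also gives the second claim. ∎

**Lemma 6.** *Suppose $\sum_v\xi_v=0$, $\|\xi\|_\infty\le\beta$ and $\langle\xi,\Delta^{-1}\xi\rangle\le\beta$. If $0<s\le z/(4\beta)$, then with probability at least $1-2e^{-s}$,*
$$|\langle\xi,\varphi\rangle|\le\sqrt{s\beta/z}\,\big(2+\langle|\xi|,\varphi\rangle\big).$$

*Proof.* Let $\lambda=\sqrt{sz/\beta}$, so that $|\lambda\xi_v\varphi_v|\le\lambda\beta/z\le\frac12$. Apply Lemma 5 with $\Delta h=\pm\lambda\xi$, then Markov's inequality and the bound $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$. For each sign, outside an event of probability at most $e^{-s}$,
$$\pm\lambda\langle\xi,\varphi\rangle\le(\lambda^2\beta/z)\langle|\xi|,\varphi\rangle+\lambda^2\beta/2+s.$$
Divide by $\lambda$. ∎

### 3.2 Concentration of local statistics

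In this subsection and the next, fix $r_0\ge3$ and assume $t_r=0$ for $r>r_0$. All faces considered have dimension at most $r_0$. A *bounded* set is one of size $O(1)$.

Write $Y\prec\beta$, or $Y=O_\prec(\beta)$, if for all $\eta,B>0$ we have $\mathbb P(|Y|>d^\eta\beta)\le d^{-B}$ for large $d$. This is meant uniformly in the vertices and sets indexing $Y$. All our random variables are bounded by fixed powers of $d$. Thus $\prec$ is compatible with sums, products, conditional expectations, and maxima over polynomially many indices.

**Lemma 7.** *Let $U$ be bounded and $v\in U$. Consider the faces $T$ with $v\in T\subseteq X\cup U$. Their number is $\prec1/z$. The number of dimension at least $3$ is $\prec1$. The number containing a given second vertex of $U$ is $\prec1$.*

*Proof.* By Lemma 5, the $q$th moment of each count is at most
$$\sum_{T_1,\dots,T_q}(\sqrt e\,z)^{|(T_1\cup\dots\cup T_q)\setminus U|},$$
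where the sum is over faces of the relevant kind.

Choose the faces in order. There are $O(1)$ choices for the intersection of $T_j$ with $U\cup T_1\cup\dots\cup T_{j-1}$. Suppose this intersection spans a face of dimension $s$ and $\dim T_j=r$. Then there are at most $d^{r-s}$ choices of $T_j$, and each adds at least $2^r-2^s$ vertices.

This step therefore contributes a factor $O(d^{\,r-s-(2^r-2^s)/2})$. The exponent is always at most $\frac12$, and is at most $0$ if $s\ge1$ or $r\ge3$. Apply Markov's inequality with $q$ large. ∎

We identify directions with unit vectors $a,b$. For a set $I$ of $\Omega(d)$ directions, put
$$\rho_v^I=\operatorname*{avg}_{a\in I}\varphi_{v+a},\qquad\chi_v^I=\operatorname*{avg}_{a\ne b\in I}\varphi_{v+a}\varphi_{v+b}\varphi_{v+a+b},\qquad W_v=z\sum_{v\in T\subseteq X\cup\{v\}}t_T .$$
We omit $I$ when it contains all directions. By Lemma 7 these variables are $\prec1$. Moreover, $W_v\ge z+\rho_v$ and
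$$W_v=z+\rho_v+\tfrac t2\chi_v+O_\prec(z).\tag{10}$$

For bounded $S$, let $\sigma^S$ be obtained from $\sigma$ by splitting into singletons all parts that meet $S$. This adds to $X$ a bounded set, for which there are polynomially many possibilities.

Call a variable $Y$ *stable* if $Y(\sigma)-Y(\sigma^S)\prec z$ for all bounded $S$. The variables $\rho_v^I,\chi_v^I,W_v$ count faces through $v$, each with coefficient $O(z)$. By the last assertion of Lemma 7, they are stable.

**Lemma 8.** *Let $Y=\operatorname{avg}_iY_i$ be a stable average of polynomially many terms, with $\operatorname{avg}_i|Y_i|\prec1$. Suppose $\mathbb E[Y_i\mid\sigma^{S_i}]\prec z$ for some bounded sets $S_i$. Then $Y\prec\sqrt z$.*

*Proof.* Put $Y^{(i)}=Y(\sigma^{S_i})$. Then
$$\mathbb EY^{2q}=\operatorname*{avg}_i\mathbb E\big[Y_i\big(Y^{2q-1}-(Y^{(i)})^{2q-1}\big)\big]+\operatorname*{avg}_i\mathbb E\big[\mathbb E[Y_i\mid\sigma^{S_i}]\,(Y^{(i)})^{2q-1}\big].$$
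We have $Y\prec1$ and $\max_i|Y-Y^{(i)}|\prec z$. So for any $\eta,B>0$, the right side is at most
$$C_qd^{2\eta}z\,\mathbb E(|Y|+d^\eta z)^{2q-2}+O(d^{-B}).$$
Hölder's inequality gives $\|Y\|_{2q}=O(d^\eta\sqrt z)$. Since $q$ and $\eta$ are arbitrary, the lemma follows. ∎

**Proposition 9.** $\rho_v^I=g+O_\prec(\sqrt z)$ *and* $\chi_v^I=g^3+O_\prec(\sqrt z)$.

*Proof.* Write $\approx$ for equality up to $O_\prec(\sqrt z)$.

*Step 1: conditional expectations.* To recover $\sigma$ from $\sigma^S$, one chooses disjoint faces inside $X(\sigma^S)$ that cover $S$ and each meet $S$. Let $\Xi_S$ be the total weight of these choices. The event $S\subseteq X(\sigma)$ corresponds to a single choice of weight one, so
$$\mathbb E[\varphi^S\mid\sigma^S]=(z^{|S|}\Xi_S)^{-1}.$$

For $S=\{u\}$ we have $z\Xi_S=W_u(\sigma^S)$. Hence $\mathbb E[\varphi_uW_u\mid\sigma^{\{u\}}]=1$.

The average of $\varphi_uW_u$ over $u\sim v$ is stable. Indeed, the $W_u$ are stable, and a splitting changes only $O(1)$ of the $\varphi_u$, each by $1/z=dz$. Lemma 8 gives
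$$\operatorname*{avg}_{u\sim v}\varphi_uW_u\approx1.\tag{11}$$
Since $\max_{u\sim v}W_u\prec1$ and $W_v\ge\rho_v$, it follows that $G_v:=1/W_v\prec1$. Thus $G_v$ is stable too.

For general bounded $S$, compare $\Xi_S$ with $\prod_{v\in S}(W_v(\sigma^S)/z)$. The product counts, with weights, all choices of one available face through each $v\in S$. The two counts differ only through choices in which a face contains two points of $S$, or two chosen faces meet.

Choose the faces successively and apply Lemma 7. In each exceptional case some face must contain two prescribed vertices, so these choices number $O_\prec(z^{1-|S|})$. Therefore
$$\mathbb E\Big[\varphi^S-\prod_{v\in S}G_v\ \Big|\ \sigma^S\Big]\prec z .$$

Lemma 8 now gives
$$\rho_v^I\approx\operatorname*{avg}_{a\in I}G_{v+a},\qquad\chi_v^I\approx\operatorname*{avg}_{a\ne b\in I}G_{v+a}G_{v+b}G_{v+a+b}.\tag{12}$$
Apply it also to the terms $G_{v+a}G_{v+b}(\varphi_{v+a+b}-G_{v+a+b})$, with $S_{ab}=\{v+a+b\}$. Their average is stable by the argument used for (11). Together with (12), this gives
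$$\chi_v\approx\operatorname*{avg}_{a\ne b}G_{v+a}G_{v+b}\,\varphi_{v+a+b}.\tag{13}$$

*Step 2: $\rho$ varies slowly.* For $u\sim v$, take $\xi=A(\mathbf 1_u-\mathbf 1_v)$. The eigenvalues of $A$ are $\mu_J=1-2|J|/d$ for $J\subseteq[d]$. Fourier expansion, averaged over the direction of the edge $uv$, gives
$$\langle\xi,\Delta^{-1}\xi\rangle=2^{-d}\sum_{J\ne\varnothing}\frac{4\mu_J^2\,|J|/d}{1-\mu_J}\le\frac2d .$$
Lemma 6 with $\beta=2/d$ and $s=\ln^2d$ gives $\rho_u\approx\rho_v$.

*Step 3: evaluating (13).* For any sets $J,J'$ of directions, put
$$h=d^{-2}\sum_{a\in J,\,b\in J',\,a\ne b}\mathbf 1_{v+a+b},\qquad\xi=\Delta h .$$
Lemma 6 applies with $\beta=4d^{-2}$ and $s=2d$. Since $4^de^{-2d}$ is exponentially small, we may take a union bound over all pairs $J,J'$.

Simultaneously for all pairs, $\langle|\xi|,\varphi\rangle\le(A^2\varphi)_v+(A^3\varphi)_v\prec1$. Also $\langle Ah,\varphi\rangle=\langle h,\rho\rangle\approx\rho_v\|h\|_1$ by Step 2. Hence
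$$\max_{J,J'}\Big|d^{-2}\sum_{a\in J,\,b\in J',\,a\ne b}(\varphi_{v+a+b}-\rho_v)\Big|\prec\sqrt z .$$
Integrate this bound over pairs of level sets of $a\mapsto G_{v+a}$. It follows that $\varphi_{v+a+b}$ may be replaced by $\rho_v$ in (13). By (12), $\chi_v\approx\rho_v^3$.

*Step 4: conclusion.* By (10) and Steps 2 and 3, $W_u\approx z+\rho_v+\frac t2\rho_v^3$ for $u=v$ and for $u\sim v$. So (11) gives
$$z\rho_v+\rho_v^2+\tfrac t2\rho_v^4\approx1 .$$
By (8), the left side differs from $1$ by at least $g|\rho_v-g|$. Thus $\rho_v\approx g$, $W_v\approx1/g$ and $G_v\approx g$. Now use (12). ∎

### 3.3 Expansion of all correlations

A fixed finite set of finitely supported binary vectors lies in $Q_d$ for all large $d$. A direction is *fresh* for such a set if all its members have that coordinate equal to zero.

Let $\mathcal A$ be the ring of functions of $(z,t_2,\dots,t_{r_0})$ that are analytic near $\{0\}\times[0,1]^{r_0-1}$. It contains $g$, $1/g$ and $1/d=z^2$. Below, $P$ denotes a fixed multilinear polynomial in the $\varphi_u$ with coefficients in $\mathcal A$.

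For distinct fresh directions $a,b$, put
$$\delta_v=g\Big(z+\varphi_{v+a}+\frac t2\varphi_{v+a}\varphi_{v+b}\varphi_{v+a+b}\Big)-1 .$$
In a product $P\delta_{v_1}\cdots\delta_{v_m}$, **each factor uses its own two directions**, fresh for everything else in the expression. This applies even when some of the $v_i$ coincide, as in $\delta_v^j$. The product is then multilinear. By symmetry, its expectation does not depend on the directions chosen.

Similarly, $v^{(j)}$ denotes $v$ plus $j$ distinct fresh directions.

**Lemma 10.** *For fixed $m\ge1$ and $j\ge2$,*
$$\mathbb E[P\delta_{v_1}\cdots\delta_{v_m}]=O(d^{-m/5}),\tag{14}$$
$$\mathbb E[P(\varphi_{v^{(j)}}-\varphi_{v^{(j+1)}})]=O(d^{2-j/2}).\tag{15}$$

*Proof.* Lemma 5 gives $\mathbb E|P|=O(1)$. So $Y\prec d^{-c}$ implies $\mathbb E[PY]=O(d^{-c+\eta})$ for every $\eta>0$.

For (14), take disjoint sets $I_1,\dots,I_m$ of $\Omega(d)$ fresh directions. Average the $i$th factor over $a\ne b\in I_i$. This does not change the expectation. By Proposition 9 and (8), each averaged factor is $\prec d^{-1/4}$.

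For (15), let $\xi$ be the difference of the uniform probability vectors on all choices of $v^{(j)}$ and of $v^{(j+1)}$. The expectation equals $\mathbb E[P\langle\xi,\varphi\rangle]$.

Both $\|\xi\|_\infty$ and $\|\xi\|_2^2$ are $O(d^{-j})$, and $\Delta$ has spectral gap $2/d$. Apply Lemma 6 with $\beta=Cd^{1-j}$ and $s=\ln^2d$, using $\langle|\xi|,\varphi\rangle\le2/z$. It gives $\langle\xi,\varphi\rangle\prec d^{5/4-j/2}$. ∎

**Proposition 11.** *For every fixed $S$ and $K\ge1$ there is $\alpha\in\mathcal A$ such that*
$$R(S)=g^{|S|}+\alpha/d+O(d^{-K}).$$

*Proof.* We work with functions of the weights and of large $d$. Let $\mathcal N$ be the $\mathcal A$-module generated by all $d^{-1}R(S')$, for fixed finite sets $S'$, and by all functions that are uniformly $O(d^{-K})$. Let $\mathcal M_m$ be generated by $\mathcal N$ and all expectations $\mathbb E[\delta_{v_1}\cdots\delta_{v_j}]$ with $j\ge m$. Only finite linear combinations are allowed.

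*Step 1: the exact recursion.* For $v\notin S$, considering the part that contains $v$ gives
$$R(S)=\sum_{T\ni v,\ T\cap S=\varnothing}t_Tz^{|T|}R(S\cup T).$$
Suppose $S\cup\{v\}$ is supported on the first $\ell$ coordinates. Group the $r$-dimensional faces by which of the first $\ell$ directions they use. A group using $i$ other directions consists of $\binom{d-\ell}i$ equal terms.

For $r\ge1$, the coefficient $\binom{d-\ell}id^{-2^{r-1}}$ is a polynomial in $1/d$, because $i\le r\le2^{r-1}$. Its constant term is $1$ if $i=r=1$, is $\frac12$ if $i=r=2$, and is zero otherwise. Consequently, whenever $P$ does not involve $\varphi_v$,
$$\mathbb E[P\varphi_v(1+\delta_v)]\equiv g\,\mathbb E[P]\pmod{\mathcal N}.$$

Apply this to $P\delta_v^j$ for $0\le j<5K$ and take the alternating sum. The remainder lies in $\mathcal N$ by (14). So
$$\mathbb E[P\varphi_v]\equiv g\sum_{j=0}^{5K-1}(-1)^j\,\mathbb E[P\delta_v^j]\pmod{\mathcal N}.\tag{16}$$
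Using (16) at each vertex of $S$ in turn shows that $R(S)-g^{|S|}\in\mathcal M_1$.

*Step 2: $\mathcal M_m=\mathcal M_{m+1}$ for every $m\ge1$.* Let $B$ be a product of $m-1$ factors $\delta$, and put $u_j=\mathbb E[B\delta_{v^{(j)}}]$. We must show that $u_0\in\mathcal M_{m+1}$.

Write out the factor $\delta_{v^{(j)}}$ and apply (16) to each of its variables $\varphi$. The coefficient of $\mathbb E[B]$ vanishes by (8). Terms with at least two new factors $\delta$ lie in $\mathcal M_{m+1}$. What remains is
$$u_j+(g^2+tg^4)\,u_{j+1}+\tfrac t2g^4\,u_{j+2}\in\mathcal M_{m+1}\qquad(j\ge0).\tag{17}$$

Set $k=2K+4$. By (15) and (16), $u_j-u_{j+1}\in\mathcal M_{m+1}$ for all $j\ge k$. Then (17) gives
$$(1+g^2+\tfrac32tg^4)\,u_k\in\mathcal M_{m+1}.$$
The coefficient is invertible in $\mathcal A$. Hence $u_k,u_{k+1}\in\mathcal M_{m+1}$, and downward induction in (17) gives $u_0\in\mathcal M_{m+1}$.

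*Step 3: iteration.* By (14), $\mathcal M_{5K}=\mathcal N$. Steps 1 and 2 therefore give a finite identity
$$R(S)=g^{|S|}+\frac1d\sum_i\alpha_iR(S_i)+O(d^{-K}),\qquad\alpha_i\in\mathcal A .$$
Substitute the corresponding identities for the $R(S_i)$, and repeat $K$ times. The remaining correlations are bounded by Lemma 5, so their contribution is $O(d^{-K})$. ∎

### 3.4 Proof of Theorem B

**Matchings.** In Section 2, take $\theta=g(z,0)^2$, so that $\theta/d=(1-\theta)^2$. All matchings then have equal weight, and
$$n^{-1}\ln m'(d)=\ln d-\ln\theta+2F(\theta).$$
Here $\theta$ is analytic in $z$ and equals $1$ at $z=0$. So (4), with $k$ arbitrarily large, gives a full expansion in powers of $z$. In particular,
$$n^{-1}\ln m'(d)=\ln d-\ln\theta-\theta+O(1/d).\tag{18}$$

**Larger faces.** For arbitrary weights and $r\ge2$,
$$\frac1n\frac{\partial\ln Z}{\partial t_r}=2^{1-r}\binom dr\,d^{-2^{r-1}}R(Q_r).\tag{19}$$
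By Lemma 5, this is at most $d^r(e/d)^{2^{r-1}}$. Given $K$, we can therefore fix $r_0$ so that forbidding faces of dimension above $r_0$ changes $n^{-1}\ln Z$ by $O(d^{-K})$.

Start from $Z=m'(d)$ and raise $t_2,t_3,\dots,t_{r_0}$ from $0$ to $1$, one at a time. By Proposition 11, the right side of (19) has a full expansion in $z$, uniformly in the weights and with continuous coefficients. Integration gives the expansions for $f_{\le2}$ and $f$. Their coefficients do not depend on $K$, by uniqueness.

**The first terms.** Put
$$\Phi(z,t)=\min_{u>0}\Big(2zu+u^2+\frac t4u^4-2\ln u-2\Big).$$
By (8), the minimum is attained at $u=g$. Hence $\partial_t\Phi=g^4/4$ and $\partial_z\Phi=2g$. Also $\Phi(z,0)=-\ln\theta-\theta$.

For $r=2$, (19) equals $g^4/4+O(1/d)$. With (18), this gives
$$n^{-1}\ln f_{\le2}(d)=\ln d+\Phi(z,1)+O(1/d).$$
Since $g(0,1)^2=\sqrt3-1$,
$$\Phi(z,1)=\frac{\sqrt3}2-2-\ln(\sqrt3-1)+2z\sqrt{\sqrt3-1}+O(z^2).$$

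For $r=3$ and $t_2=1$, (19) equals
$$\frac{(\sqrt3-1)^4}{24d}+O(d^{-3/2})=\frac{7-4\sqrt3}{6d}+O(d^{-3/2}).$$
All $r\ge4$ together contribute $O(d^{-4})$. Both explicit formulas in Theorem B follow. ∎
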